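# When is the Lie bracket on hairy graphs trivial?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that the hairy graph complexes of codimension 0 and 1 become homotopy abelian after twisting by the line or the tripod. We extend this to a dichotomy for all dimensions and all Maurer–Cartan elements. Either the twisted complex is homotopy abelian compatibly with the loop filtration, or the first page of its loop spectral sequence contains a free Lie algebra of infinite rank. The main step identifies the Lie algebra generated by the hedgehog classes, in every loop order and for all parities, with an explicit algebra of derivations. In codimension 0 we also extend Willwacher's theorem to every stage of the hair filtration.

## 1. Known and new results

We work over a field 𝕂 of characteristic 0, with homological gradings, m ≥ 1 and n ≥ 2. Lie algebras and commutators are graded. Let 𝔤 be HGC_{m,n} with its standard dg Lie structure or, if m = 1, with the Shoikhet L∞-structure. Let ℱ^g be its part of loop order at least g.

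### What was known

Willwacher [W, Theorem 1.4 and the remark closing §6] proved that 𝔤^μ is homotopy abelian in two situations: m = n and the line graph L occurs in μ, or m = n−1 and the tripod occurs in μ.

Less was known about the untwisted bracket.

- Turchin and Willwacher [TW] described the bracket with the tree class. In even codimension they determined it completely, and it is nonzero.
- Sakai [Sa] found a nonzero Browder bracket for long knots in ℝⁿ, with n > 3 odd. The bracket for m = 1 is also studied in [W2].
- Felder [Fe] identified, as a vector space, part of the two-loop homology for even m and n with the depth-two part of 𝔤𝔯𝔱₁. This identification recovers the Ihara–Takao relations.
- Naef and Willwacher [NW] computed an extremal degree of the one-hair homology for odd n.

To my knowledge it was not known whether H(HGC_{m,n}) is nilpotent.

### What is new

Call 𝔤^μ *filtered homotopy abelian* if it is connected to an abelian L∞-algebra by a zigzag of filtered L∞-morphisms that are quasi-isomorphisms on the associated graded complexes.

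**Theorem A.** *For any m, n and any Maurer–Cartan element μ ∈ 𝔤, the following are equivalent.*

*(a) The tree part of μ is nonzero. Equivalently, one of Willwacher's two hypotheses holds.*

*(b) 𝔤^μ is filtered homotopy abelian.*

*(c) The Lie algebra H(𝔤^μ/ℱ³) is abelian.*

*(d) The Lie algebra H(gr 𝔤^μ) contains no free Lie algebra of infinite rank.*

*If μ = 0, which is the only possibility when n−m ≥ 2, then H(𝔤) itself contains a free Lie algebra of infinite rank.*

The implication (a)⇒(b) comes from Willwacher's construction. The converses rest on the next theorem.

Put κ = 1 if n−m is even and κ = 2 otherwise. A *hedgehog* is a cycle with one hair at each vertex. By [AT, Proposition 3.3], the tree homology is spanned by L if n−m is even, and by the tripod otherwise. The one-loop homology has a basis

$$w_a=\text{the hedgehog with }\kappa a+1\text{ hairs},\qquad a\ge0,\quad a\equiv n \pmod 2 .$$

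The degree of w_a is κa(n−m−2)+n−2. All indices of hedgehogs below are congruent to n modulo 2.

Let A = 𝕂⟨z,y⟩ be the free associative algebra, with z even and y of the parity of n. Define derivations of A by

$$D_a(z)=0,\qquad D_a(y)=[\operatorname{ad}_z^a y,\;y].$$

**Theorem B.** *The following hold in H(HGC_{m,n}), for all m and n.*

1. *After rescaling the w_a, the assignment w_a ↦ D_a (a ≥ 1) extends to an isomorphism between the Lie algebras that these elements generate.*
2. *If 1 ≤ a₁ < … < a_N and N ≤ a₁+1, then w_{a₁},…,w_{a_N} freely generate a free Lie algebra.*
3. *If b ≥ 2 and p is an odd prime not dividing b, then w_b, w_{bp}, w_{bp²},… freely generate a free Lie algebra.*

*Parts 2 and 3 also hold for the Shoikhet bracket.*

Thus any two hedgehogs with more than one hair are free generators, and for even n so are any three.

The number three is optimal. For even n, the derivation −D_a represents the depth-graded generator σ̄_{a+1} of the Ihara Lie algebra. The Ihara–Takao relation [I, Sch] and part 1 give

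$$[w_2,w_8]=3[w_4,w_6].$$

More generally, by the same references, the relations among the [w_a,w_b] with 2 ≤ a < b and a+b+2 = k correspond to the cusp forms of weight k for SL₂(ℤ). Because of these relations, parts 2 and 3 do not follow from the known freeness of the elements σ_{a+1} in 𝔤𝔯𝔱₁.

**Corollary.** *Let n−m ≥ 3, and let X be the derived space of maps from the little m-discs operad to the little n-discs operad. The rational Whitehead Lie algebra of X contains a free Lie algebra of infinite rank. The rational homology of Ω^{m+1}X, the space of long embeddings ℝ^m → ℝⁿ modulo immersions, contains a free Poisson algebra of infinite rank for the degree m Browder bracket.*

Finally, we extend the triviality theorem itself.

**Theorem C.** *For every k ≥ 1, the dg Lie subalgebra of HGC^L_{n,n} formed by graphs with at least k hairs is homotopy abelian. For k ≥ 2, gluing hairs along trees gives an explicit L∞-isomorphism to it from the same complex with zero bracket.*

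The case k = 1 is Willwacher's. By [TW, Theorem 1], in loop orders at least 2 the homology of this subalgebra is a shift of graph homology with coefficients in S^{k−1}H₁. So Theorem C passes from trivial coefficients to all symmetric powers.

**Scope.** For nonzero μ with zero tree part, Theorem A concerns the filtered algebra. I do not determine the unfiltered Lie algebra H(𝔤^μ) in that case. Theorem C is proved only in codimension 0.

**Borrowed ideas.** Sections 3 and 4 use the internally connected graphs of Ševera–Willwacher [SW], their graphical form of Drinfeld's special derivations, and an acyclicity argument of Lambrechts–Volić [LV]. The map τ is modelled on Willwacher's map from graph cohomology to 𝔤𝔯𝔱₁ [W3]. Section 7 adapts Fiorenza and Manetti's treatment of Koszul brackets [FM].

## 2. Conventions

Graphs may have multiple edges and tadpoles. Internal vertices are at least trivalent and have degree −n. Edges have degree n−1, and reversing one gives the sign (−1)ⁿ. A hair ends in a univalent external vertex η of degree −m. All signs follow the Koszul rule.

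The complex HGC = HGC_{m,n} consists of series of connected graphs with at least one hair, with degrees raised by m. The differential δ splits internal vertices. The bracket attaches a hair of either graph to an internal vertex of the other.

The *defect* of a graph is the sum of (valence − 3) over its internal vertices. For a graph with g loops, h hair ends and v internal vertices, the defect d and the degree are

$$d=2g-2+h-v,\qquad \deg=(n-3)(g-1)+(n-m-2)h+d+m. \tag{1}$$

The differential preserves (g,h) and lowers d by one. Each (g,h)-piece is finite-dimensional, so in §§3–5 we work with finite sums. The bracket of graphs of types (g₁,h₁,d₁) and (g₂,h₂,d₂) with internal vertices has type

$$(g_1+g_2,\ h_1+h_2-1,\ d_1+d_2+1). \tag{2}$$

We use two standard facts.

**(T)** A complex of trees, with any colours and degrees on the leaves, has homology only in defect 0. This homology consists of trivalent trees modulo the IHX relation. This is the Koszul duality of the commutative and Lie operads [GK].

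**(S)** The Shoikhet structure has differential δ. Its other operations differ from the standard ones by terms whose loop order exceeds the total loop order of the inputs by at least 2. Indeed, the corrections reconnect hairs along connected directed graphs with at least two loops [W2, §3].

## 3. From hairy graphs to trees

### A module

Consider the free algebra over Kontsevich's dg operad Graphs_n, with tadpoles allowed, on η and a second generator ∗ of degree 0. Each element Γ determines a derivation with η ↦ Γ and ∗ ↦ 0. These derivations form a dg Lie algebra.

On graphs whose η-vertices are univalent, the commutator attaches a hair of either graph to an internal vertex or a ∗-vertex of the other. The terms with a bivalent η-vertex occur in both compositions and cancel. In the absence of ∗, this is the usual construction of the bracket of HGC.

Let M be the span of the connected graphs with exactly one vertex ∗, of any valence, and any number of hairs, possibly none. We grade M without a shift. By the preceding paragraph, M is a dg module over HGC. Its differential either splits an internal vertex, or moves at least two half-edges from ∗ to a new internal vertex joined to ∗.

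Call a half-edge at ∗ a *leg*. Call a cycle *internal* if it avoids ∗. Let I ⊂ M be spanned by the graphs that are nonempty and connected after the point ∗ is removed. Gluing at ∗ identifies M with the free graded commutative algebra S(I), whose unit 1 is the isolated vertex.

When δ moves legs from several factors to a new vertex, it merges those factors and leaves the others unchanged. Hence δ is a coderivation of S(I). So I, with degrees lowered by one, is an L∞-algebra with binary bracket

$$[\xi,\zeta]=(-1)^{|\xi|}\big(\delta(\xi\zeta)-(\delta\xi)\zeta-(-1)^{|\xi|}\xi\,\delta\zeta\big). \tag{3}$$

Here |ξ| is the degree in M.

The graphs with an internal cycle span an L∞-ideal. After cutting open at ∗, the quotient is a complex of trees. Its homology 𝔗 is a graded Lie algebra. By (T), it consists of trivalent trees modulo IHX. Its bracket joins one leg of each tree at a new vertex carrying a new leg.

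Let π: I → 𝔗 be the projection that keeps only the trivalent trees. It kills boundaries and preserves brackets.

Let M₁ ⊂ I be the subcomplex in which ∗ is univalent and adjacent to an internal vertex. For F ∈ HGC of positive loop order, put

$$c(F)=F\cdot1\in M_1 .$$

The chain map c replaces one hair end by ∗, in all possible ways. It is split injective, because turning ∗ back into a hair end recovers F multiplied by its number of hairs, up to sign.

For ξ ∈ I we have

$$F\cdot\xi=c(F)\,\xi+R,\qquad R\in I,\quad \pi(R)=0. \tag{4}$$

The first term attaches a hair of F to ∗. Every other term lies in I and contains the cycles of F as internal cycles.

### The homomorphism

The complexes M, I and M₁ also make sense with finitely many colours of hair ends, of arbitrary degrees. The next lemma holds in that generality.

**Lemma 1.** *The complex I is acyclic in positive loop order. Here loops through ∗ are counted.*

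*Proof.* In positive loop order, M = M₁ ⊕ M_{≥2}, according to the valence of ∗. The component M_{≥2} → M₁ of δ turns ∗ into an internal vertex and attaches a new ∗ to it. This is an isomorphism, so M is acyclic in positive loop order.

Grade by loop order g and hair number k. Both are additive under products, and I has no part of bidegree (0,0). Suppose H(I)_{g,k} ≠ 0, with g ≥ 1 and g+k minimal.

Filter M/I by the number of factors. In bidegree (g,k), the first page is S^{≥2}(H(I))_{g,k}. It vanishes, because every product has a factor of positive loop order and smaller total bidegree. Hence H(I)_{g,k} = H(M)_{g,k} = 0, a contradiction. ∎

Let F be a cycle of positive loop order. By Lemma 1 we may choose ξ ∈ I, with the same loop order and hair number as c(F), such that δξ = c(F). Define

$$\tau(F)=\pi(\xi).$$

Two choices of ξ differ by a boundary, again by Lemma 1. If F = δG, we may take ξ = c(G), which has an internal cycle. Thus τ is well defined on the positive-loop part of H(HGC).

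**Proposition 2.** *The map τ is a homomorphism of graded Lie algebras.*

*Proof.* Let F and G be cycles of degrees r and s, with c(F) = δξ and c(G) = δζ. Then |ξ| = r+1 and |ζ| = s+1. Put

$$P=(-1)^rF\cdot\zeta-(-1)^{rs+s}\,G\cdot\xi .$$

The module identities give

$$\delta P=F\cdot c(G)-(-1)^{rs}G\cdot c(F)=c([F,G]).$$

By (4), graded commutativity and (3),

$$P=(-1)^r\big((\delta\xi)\zeta+(-1)^{|\xi|}\xi\,\delta\zeta\big)+R=(-1)^r\delta(\xi\zeta)+[\xi,\zeta]+R,$$

where R ∈ I and π(R) = 0. So [ξ,ζ]+R is a primitive of c([F,G]) lying in I. Applying π gives τ[F,G] = [τF,τG]. ∎

**Proposition 3.** *For g ≥ 1, the map τ is injective on the homology of loop order g and defect g−1.*

*Proof.* We prove this together with the following vanishing statement, by induction on g.

**(V_g)** For every set of colours, the complex of connected g-loop graphs with at least one hair has no homology in defect ≥ g.

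Fix the loop order g and the hair number k in I, and filter by the number ℓ of independent internal cycles. Here 0 ≤ ℓ ≤ g. Splitting ∗ strictly increases ℓ. The ℓ-th graded piece is therefore a complex of ℓ-loop hairy graphs in which the g+1−ℓ legs are hairs of a new colour. The piece ℓ = g is the subcomplex M₁.

Regrade by j = v−(g+k−1), so that δ raises j by one. By (1), the defect in the ℓ-th piece is ℓ−j.

By induction, the pieces with 1 ≤ ℓ < g have no homology for j ≤ 0. By (T), the piece ℓ = 0 has homology only for j = 0. So Q = I/M₁ satisfies

$$H^j(Q)=0\quad(j<0),\qquad \pi\colon H^0(Q)\hookrightarrow\mathfrak T .$$

By Lemma 1, the connecting map H^j(Q) → H^{j+1}(M₁) is an isomorphism.

It follows that H^j(M₁) = 0 for j ≤ 0, that is, in defect ≥ g. Replacing a hair end of a fixed colour by ∗ embeds the complex of graphs having that colour as a direct summand of M₁, up to a shift. This proves (V_g).

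In defect g−1, the map τ is the composite of the injection induced by c with H¹(M₁) ≅ H⁰(Q) ↪ 𝔗. It is therefore injective. ∎

## 4. From trees to derivations: proof of Theorem B(1)

Repeat the construction of 𝔗 with two special vertices, ∗ and ∘. This gives a Lie algebra of trivalent trees whose bracket joins two legs at the same special vertex.

The trees with at least two ∘-legs span an ideal. The quotient is a semidirect product 𝔗 ⋉ 𝔏, where 𝔏 consists of the trees with exactly one ∘-leg.

The elements of 𝔏 are rooted binary trees modulo antisymmetry and IHX, and their bracket joins the roots. So 𝔏 is the free Lie algebra on two generators:

- the hair x at ∘, of degree n−m−2;
- the edge y from ∘ to ∗, of degree n−2.

The semidirect product gives a Lie homomorphism θ: 𝔗 → Der(𝔏). For t ∈ 𝔗, let t′ ∈ 𝔏 be the sum over all ways of moving one leg from ∗ to ∘. The definition of the bracket gives

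$$\theta_t(x)=0,\qquad \theta_t(y)=\pm[t',y], \tag{5}$$

with a sign that depends only on the degree of t.

*The map θ is injective on trees with at least one hair.* Suppose t is homogeneous and θ_t = 0. Then yt′ = ±t′y in 𝕂⟨x,y⟩, and every word of t′ contains x. If t′ ≠ 0, choose a word w of t′ with the longest initial run of y's. Then yw occurs in yt′ but not in t′y, a contradiction. So t′ = 0. Merging ∘ with ∗ sends t′ to t multiplied by its number of legs, so t = 0.

By (2), the classes with g ≥ 1, h ≥ 2 and d = g−1 span a Lie subalgebra of H(HGC). It contains every w_a with a ≥ 1. The map τ lowers the hair number by one. Hence, by Propositions 2 and 3, **θτ is an injective Lie homomorphism on this subalgebra.**

It remains to compute θτ(w_a). Let C be the cycle through ∗ with κa internal vertices, each carrying one hair. Its internal vertices are trivalent and ∗ is bivalent. So δC has a single term: the hedgehog with one hair end replaced by ∗.

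Every term of c(w_a) is this same graph up to sign, and c(w_a) ≠ 0. Thus C ≠ 0, and τ(w_a) is a nonzero scalar times the class of C.

Both terms of C′ are, up to sign, the rooted tree representing ad_x^{κa}y. They do not cancel as graphs, since merging ∘ with ∗ gives 2C ≠ 0. By (5), we can rescale w_a so that

$$\theta\tau(w_a)\colon\quad x\mapsto0,\qquad y\mapsto[\operatorname{ad}_x^{\kappa a}y,\,y].$$

Put z = x^κ. If κ = 2, then x is odd and ad_x² = ad_z. In both cases the derivation above restricts to D_a on the free subalgebra 𝕂⟨z,y⟩. A derivation that kills x is determined by its value on y, so this restriction loses no information. ∎

## 5. Freeness: proof of Theorem B(2) and B(3)

We show that the relevant D_a freely generate a free *associative* algebra of operators. Since a free Lie algebra embeds in the free associative algebra, this suffices.

For a polynomial q(u), put y_q = q(ad_z)y. Define D_q by D_q(z) = 0 and D_q(y) = [y_q,y]. Thus D_q is linear in q, and D_{u^a} = D_a.

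The operators D_q preserve the right ideal (z−1)A. The quotient by this ideal has as a basis the words not beginning with z. In it, the class e of y generates a free right A-module, and y_q has class e·q(1−z). Therefore D_q(ew) = e·E_q(w), where

$$E_q(w)=q(1-z)\,y\,w+(-1)^n\big(D_q(w)-y_q\,w\big). \tag{6}$$

Every relation among the D_q holds among the E_q. Grade A by the number of z's. A relation among operators gives a relation among their lowest homogeneous components, by taking its part of lowest weight. So it suffices to prove that these components are free.

The first summand of (6) begins in degree ord_{u=1} q. The second has no terms of degree below ord_{u=0} q.

Write A_t(w) = z^t y w. The operators A₀, A₁, … are free, because distinct monomials in them send 1 to distinct words.

### Part 2

Put a = a₁. The matrix of binomial coefficients $\binom{a_i}{t}$, for 0 ≤ t < N, is invertible by the Vandermonde determinant. So the span of the u^{a_i} has a basis q₀,…,q_{N−1} with

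$$q_t(1-z)\equiv z^t \pmod{z^N}.$$

For t < a, the lowest component of E_{q_t} is A_t. This settles the case N ≤ a.

If N = a+1, the remaining lowest component is

$$B(w)=z^ay\,w+\gamma\big(D_a(w)-(\operatorname{ad}_z^ay)\,w\big)$$

for some scalar γ. If γ = 0, then B = A_a and we are done. Assume γ ≠ 0.

Order the words of a given length lexicographically, with z > y. For a word w = z^s y w′, put

$$\bar B(w)=z^{s+a}yy\,w'.$$

This word occurs in B(w) with coefficient γ if s > 0, and with coefficient 1+γ−γ = 1 if s = 0. Every other word of B(w) begins with fewer than s+a letters z. So B̄(w) is the leading word of B(w).

The maps B̄, A₀,…,A_{a−1} are strictly order-preserving on words containing y. Hence, for a monomial X₁⋯X_r in B, A₀,…,A_{a−1}, the leading word of X₁⋯X_r(y) is obtained by replacing each B by B̄.

This leading word determines the monomial. It contains r+1 letters y. It begins with exactly t < a letters z if X₁ = A_t, and with at least a letters z if X₁ = B. So we can read off X₁, undo it, and continue. Distinct monomials thus have distinct leading words, and are linearly independent.

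### Part 3

It suffices to treat the exponents b, bp, …, bp^N for each N. All operators involved have integer matrices, so it suffices to prove linear independence of their monomials modulo p. Formula (6) and the argument with lowest components hold over 𝔽_p.

Use the basis

$$q_N=u^{bp^N},\qquad q_s=u^{bp^s}-u^{bp^N}\quad(0\le s<N).$$

The lowest component of E_{q_N} is A₀. For s < N we have, over 𝔽_p,

$$q_s(1-z)=(1-z^{p^s})^b-(1-z^{p^N})^b=-b\,z^{p^s}+\text{higher terms}.$$

Also ord_{u=0} q_s = bp^s > p^s. So the lowest component of E_{q_s} is −bA_{p^s}. These components are free.

### The Shoikhet bracket

By (S), a Lie polynomial of length r in the w_a evaluates to its standard value in loop order r, plus terms of higher loop order. A nontrivial relation would therefore give a nontrivial standard relation, by taking its shortest terms. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A and the Corollary

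Write μ = μ₀+μ₁+⋯ by loop order.

**The two forms of (a).** By (1), a tree has degree (n−m−1)(h−1)−v. Here either (h,v) = (2,0) or 1 ≤ v ≤ h−2. The degree is −1 only for the line when m = n, and for one-vertex trees when m = n−1.

In the latter case, the term of μ₀ with the fewest hairs is δ-closed, by the Maurer–Cartan equation. It is not exact, since it has only one vertex. So it is a multiple of the tripod.

For n−m ≥ 2, these formulas show that all graphs have positive degree, so μ = 0.

**(a)⇒(b).** Willwacher constructs an L∞-quasi-isomorphism from the abelian algebra 𝕂[1] ⊕ GC²_n[1] to the version of 𝔤^μ with bivalent vertices [W, §6]. That version contains 𝔤^μ as a filtered quasi-isomorphic subalgebra.

The components of his morphism are built from a grading operator and from insertions of graphs into vertices. Insertion adds loop orders, so the morphism is filtered. The associated graded of its linear part is his map for μ₀ and the standard bracket. This is a quasi-isomorphism by the same theorem.

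**(b)⇒(c) and (b)⇒(d).** The zigzag induces quasi-isomorphisms modulo ℱ³ and on the associated graded algebras. Both homology Lie algebras are therefore abelian.

**(d)⇒(a).** If μ₀ = 0, then gr 𝔤^μ is the untwisted algebra with the standard bracket, by (S). Now apply Theorem B(3). The same result gives the last assertion of Theorem A.

**(c)⇒(a).** Suppose μ₀ = 0, and work modulo ℱ³. We find two cycles in ℱ¹ whose bracket is not exact. By (S), every Shoikhet correction with an argument in ℱ¹ vanishes modulo ℱ³. So we may use the standard structure.

The Maurer–Cartan equation gives δμ₁ = 0 and [μ₁,μ₁] = −2δμ₂. At most one w_a has degree −1, and it has a ≥ 1. Such a class is odd, so [w_a,w_a] ≠ 0 by Theorem B(2). Hence μ₁ is exact. After a gauge transformation by a one-loop element, we may assume μ = μ₂.

The hedgehogs are now cycles for the twisted differential. A two-loop cycle is a twisted boundary only if its δ-homology class has the form [μ₂,t], with t a tree class. Such classes span a space of dimension at most one.

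For fixed a ≥ 1, the classes [w_a,w_b] with b > a are nonzero by Theorem B(2). They have distinct hair numbers, so they are linearly independent. Therefore some of them remain nonzero in H(𝔤^μ/ℱ³). ∎

**Proof of the Corollary.** By [FTW], the space X is simply connected and rationally equivalent to the nerve of 𝔤, with the Shoikhet structure when m = 1. The identification of Ω^{m+1}X with the embedding space is recalled in the introduction there.

By (1), 𝔤 is positively graded and of finite type. So π_*(ΩX)⊗ℚ ≅ H(𝔤) as Lie algebras, and Theorem B(3) provides a free subalgebra 𝔣 of infinite rank.

The algebra 𝔣 lies in degrees greater than m. It therefore embeds in the positive-degree rational homotopy groups of Ω^{m+1}X. The rational homology of the base component is the free graded commutative algebra on these groups. On spherical classes, the Browder bracket agrees up to sign with the Whitehead product [C]. So the symmetric algebra on the shifted 𝔣 is the required free Poisson subalgebra. ∎

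## 7. Proof of Theorem C

Let m = n. Let V be the part of HGC with at least two hairs, with degrees raised by one. The bracket becomes a symmetric operation ν of degree −1. Put λ = ν(L,−). The twisted structure is the coderivation δ+λ+ν of the symmetric coalgebra on V.

Write a graph F other than L as a monomial in its vertices, its edges e_{ij}, and odd variables p_i representing a hair at the vertex i. Let |F| be the degree of this monomial. Put ∂_i = ∂/∂p_i and F⋄G = (−1)^{(n+1)|F|}FG. Up to an overall sign convention,

$$\nu(F,G)=\sum_{i\in F,\;j\in G}e_{ij}(\partial_i-\partial_j)(F\diamond G),\qquad \lambda F=\sum_{i\in F}p_iF .$$

The second formula fixes the normalization of L. This is harmless, because multiplying each graph by t^{h−1} is an automorphism of HGC.

Define a symmetric operation β of degree 0 by gluing a hair to a hair:

$$\beta(F,G)=(-1)^{n+1}\sum_{i\in F,\;j\in G}e_{ij}\,\partial_i\partial_j(F\diamond G),\qquad \beta(L,F)=h(F)\,F .$$

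Here h(F) is the number of hair ends, and the last formula includes F = L. The result has h(F)+h(G)−2 hairs. So β preserves the subspace with at least k hairs, for every k ≥ 2.

As coderivations,

$$[\beta,\delta]=0,\qquad[\beta,\lambda]=\nu,\qquad[\beta,\nu]=0. \tag{7}$$

First take arguments other than L.

- The first identity holds because gluing hairs commutes with splitting vertices.
- The second follows from [∂_i∂_j, Σ_l p_l] = ∂_i−∂_j.
- In the third, each term joins three graphs in a chain, with one operator e_{ij}∂_i∂_j and one operator e_{rs}(∂_r−∂_s). These operators commute, so the two orders cancel.

Now allow L as an argument. The first identity holds because δ preserves h. The second reads (h+1)λF − hλF = ν(L,F). For the third, let F and G be arbitrary, with h and h′ hairs. Then

$$[\beta,\nu](L,F,G)=(h+h'-1)\,\nu(F,G)+[\beta,\lambda](F,G)-(h+h')\,\nu(F,G)=0 .$$

This proves (7).

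The coderivation β lowers word length, so e^β is a coalgebra automorphism. By (7),

$$e^{\beta}(\delta+\lambda)e^{-\beta}=\delta+\lambda+\nu .$$

Thus e^β is an L∞-isomorphism from the abelian structure to the twisted one, and it restricts to every stage k ≥ 2.

Its r-th component is β^{r−1}/(r−1)!. On graphs other than L, each way of gluing hairs in the pattern of a tree arises from exactly (r−1)! orders of gluing. So this component is the sum of all such gluings, each counted once. ∎
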